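\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\def\defn#1{\textbf{\textit{\boldmath #1}}}

\title{A Simpler Proof of Universality for Cubic Modular Robots\\ with Realistic Movement Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The MIT--NASA Space Robots Team showed that, given $O(n)$ extra modules, every polycube of $n$ modules can be reconfigured into a line by $2$-accessible sliding moves. We give a simpler, self-contained proof. It rests on one local fact: near a suitable supporting plane, any change that keeps the structure connected can be carried out. To add or delete a module there, we bury its cell in a solid patch of constant size. The outcome is the same whether or not the module was present, and moves are reversible. The theorem then follows from a short connectivity argument, with no perturbed sweep order, no separate procedure for the rim of the scaffolding, and no metacells.
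\end{abstract}

\section{Introduction}

A modular robot is a connected collection of identical modules that changes shape by moving one module at a time. The first question about any model of such robots is whether it is universal, that is, whether every shape can be reached. The answer depends on how much room a module needs in order to move.

\subparagraph{Sliding cubes.}
If a module needs no room beyond the cells it passes through, then $O(n^2)$ moves suffice to reconfigure between any two shapes of $n$ modules, both in the plane~\cite{DP} and in space~\cite{AAKKS}; see~\cite{KOPPSS,AKS} for input-sensitive bounds. In space, some of this work may have to take place inside the structure, because there are polycubes in which no exterior module can move~\cite{MPSSW}.

\subparagraph{Clearance and extra modules.}
When modules need more room, extra modules can restore universality. For example, five are enough for pivoting squares~\cite{musketeers}. The MIT--NASA Space Robots Team~\cite{source} introduced a three-dimensional model that demands both clearance and access from outside, and proved it universal with linearly many extra modules. We know of no other proof of their theorem. Fox and Damian~\cite{FD} recently studied a related planar assembly problem without the access requirement.

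\subsection{The Model}

We use the model of~\cite{source}. Modules occupy cells of $\mathbb Z^3$, and two cells are adjacent if they share a face. Let $d$ and $d'$ be perpendicular axis-parallel unit vectors. A \defn{straight slide} takes a module from $u+d$ to $u+d+d'$, where $u$ and $u+d'$ are occupied. A \defn{corner slide} takes it from $u+d$ through $u+d+d'$ to $u+d'$, where $u$ is occupied. The stationary modules must be connected during every move.

\subparagraph{Loose and accessible sliding.}
A slide is \defn{$2$-loose} if each of its unit steps lies in a $2\times2\times2$ cube free of other modules. For a corner slide, it must also be possible to translate the first cube to the second without meeting another module. The slide is \defn{$2$-accessible} if, in addition, the cube can be translated to infinity through empty space, both before and after the move. The reverse of a $2$-accessible slide is $2$-accessible.

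\subsection{Our Results}

We reprove the general universality theorem of~\cite{source} in two steps. Define the \defn{level} of a cell to be $f(x,y,z)=3x+3y+z$.
\begin{enumerate}
\item The five highest levels of a structure can be rewritten arbitrarily, as long as the result is connected [Section~\ref{sec:rewrite}].
\item Consequently, every polycube of $n$ modules can be reconfigured into a line by $2$-accessible slides, using $O(n)$ extra modules [Section~\ref{sec:sweep}].
\end{enumerate}
The second result of~\cite{source}, which handles a restricted class of shapes without extra modules, is independent of this one and is not treated here.

\subparagraph{Comparison with the original proof.}
We take three ideas from~\cite{source}: a sweep with slopes $3:3:1$, a slab of scaffolding confined to a projection of the polycube, and digging to a cell in one of two ways according to whether the cell behind it is occupied. In particular, Lemma~\ref{lem:fill} is a version of their digging step. Reducing two configurations to a common one is also a standard device~\cite{DP,AAKKS}. What is new is to apply this device locally, to a single cell.

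In the original proof, the digging takes place in the slab itself, so the moves depend on the slab's shape. The slab advances in an $\varepsilon$-perturbed order. Its rim is thickened and is advanced by a different procedure, from the opposite side. Its outline is assembled from metacells so that this side stays accessible. We instead dig only well inside a temporary rectangle, which never has to advance, and all we need to know about the slab is that it is connected. Creating the slab, advancing it, and removing it become instances of one lemma. We also give the routes along which modules travel, which~\cite{source} leaves to the reader. The price of the simplification is a larger number of moves (Section~\ref{sec:open}).

\section{Universality with Extra Modules: Burying the Difference}

Let $T$ be a polycube of $n$ modules, and let a straight line of extra modules be attached to it at one end. We call the directions $e_1,e_2,e_3$ east, north, and up. Choose coordinates so that the line starts at $(n,0,0)$ and runs west. Its part with $x<0$ is the \defn{tail}. A \defn{body} is a connected set of cells that contains the origin and lies in the region
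\[
0\le x\le 2n,\qquad |y|\le n,\qquad 0\le f\le 6n+3 .
\]
The $2n+1$ modules outside the tail form a body $S$. Our goal is to reduce $S$ to the origin alone.

To \defn{place} a module is to bring it from the free end of the tail, and to \defn{remove} a module is to take it there. The total number of modules is fixed, so we suppress the length of the tail from the notation. We assume for now that the tail is long enough, and count modules at the end. Write $A\sim B$ if $A$ can be reconfigured into $B$ by $2$-accessible slides. This is an equivalence relation.

\subsection{Building a Roof}

A \defn{column} is a vertical line of cells. The \defn{distance} between two columns, or between cells in them, is $\max(|\Delta x|,|\Delta y|)$. The \defn{rod} of a nonempty column is its topmost maximal run of consecutive modules, and the rod's \defn{seat} is the cell just above it. Two rods are \defn{linked} if they contain adjacent modules.

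A cell $v$ is \defn{open} if the octant $v+\mathbb Z_{\ge0}^3$ contains no stationary module. In that case every cell of the octant is open, and the cube $Q(v)=v+\{0,1\}^3$ is empty and can escape to infinity. The next lemma concerns only support and clearance; we check connectivity when we apply it.

\begin{lemma}\label{lem:moves}
Suppose that a rod $\rho$ has an open seat $s$.
\begin{enumerate}
\item[(a)] A module can travel from $s$ to the seat of any linked rod, provided that this seat is open.
\item[(b)] Let $w$ be the east or north neighbor of a module of $\rho$, and let $q$ be an open cell below $w$ in the same column. Modules arriving at $s$ can \defn{hang} a new rod, filling the cells from $w$ down to $q+e_3$ in this order.
\end{enumerate}
\end{lemma}

\begin{proof}
A module at $s$ can \emph{descend} to any open cell $u+e_i$ with $u\in\rho$ and $i\in\{1,2\}$. It makes a corner slide off the top of $\rho$, using the cubes $Q(s)$, $Q(s+e_i)$, $Q(s+e_i-e_3)$. It then slides straight down along $\rho$, using $Q(v)$ to enter each cell $v$.

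(a) By reversibility, assume that the other rod is east or north of $\rho$. Its seat is no higher than $s$, because $s$ is open. If the seats have equal height, one straight slide in $Q(s)$ suffices. Otherwise, since the rods are linked, the other seat is adjacent to $\rho$, and we descend to it.

(b) The first module descends to $w$. Each later module goes to the seat of the new rod by~(a) and descends to $u+e_1$, where $u$ is the lowest module of that rod. It then makes a corner slide to $u-e_3$, using $Q(u+e_1-e_3)$, $Q(u+e_1-2e_3)$, $Q(u-2e_3)$. These cubes lie in the octant of $q$ and miss the new rod, so they are empty and can escape east.
\end{proof}

Consider a body whose levels are all at most $t\le 6n+3$, and a cell $p=(p_x,p_y,p_z)$ in the region allowed for bodies. We cover the surroundings of $p$ in two steps. Put $x_0=-n-25$, and fix a nonzero $y_0\in\{p_y-24,\,p_y-25\}$.

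\subparagraph{Step 1: The boom.}
Grow a path of modules, the \defn{boom}, from the tail module $(x_0,0,0)$ straight to $(x_0,y_0,0)$, a cell of negative level, and from there up to level $t+5$. Each new module turns from the end of the tail onto the side facing $y_0$ and slides east along it. The first one slides directly into place. Each later one stops at $x=x_0-1$, follows the west faces of the boom, and makes a corner slide around the boom's last module. When the boom is complete, this route ends at the seat of its vertical part.

These slides are $2$-accessible, now and later, because the half-space $x\le x_0$ will never contain anything but the tail and the boom. Indeed, the corner slides go around free ends of these two paths, and the straight slides between them lie in the empty quarter-space $\{x<x_0,\ yy_0>0\}$.

\subparagraph{Step 2: The roof.}
Let $P$ be the rectangle of columns $[x_0+1,\,p_x+24]\times[y_0,\,p_y+24]$. It contains every column within distance $24$ of $p$. Going through $P$ in lexicographic order, hang in each column a rod occupying levels $t+2,\dots,t+5$. These rods form the \defn{roof}.

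Lemma~\ref{lem:moves}(b) applies to each column. Its cell of level $t+5$ has a west or south neighbor, of level $t+2$, in the boom or in an earlier rod. Its cell of level $t+1$ is open, because the octant of that cell misses the body, the tail, the boom, and all earlier columns. The seats built so far have level $t+6$ and are therefore open, so modules reach them by Lemma~\ref{lem:moves}(a).

Both steps only attach modules to a connected structure. They use $O(n)$ modules, in cells determined by $n$, $p$, and $t$.

\subsection{Rewriting the Highest Levels}\label{sec:rewrite}

We first show that the roof can be thickened downward, away from its edge, no matter what lies underneath.

\begin{lemma}\label{lem:fill}
Let $R$ be a connected configuration obtained by building the roof and possibly adding modules beneath it. Let $c$ be an empty cell with $t-4\le f(c)\le t+1$. Suppose that every column within distance $4$ of $c$ belongs to $P$ and is full from level $f(c)+1$ to level $t+5$. Then $R\sim R\cup\{c\}$.
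\end{lemma}

\begin{proof}
Translate $c$ to the origin. The columns within distance $4$ are now full from level $1$ to the highest occupied level $M$, where $4\le M\le 9$. Let $h=0$ if $(0,0,-1)$ is occupied, and $h=-1$ otherwise. Consider the octant
\[
C=\{x\ge0,\ y\ge0,\ z\ge h\},
\]
and call the column of $c$ its \emph{axis}. We show that both $R$ and $R\cup\{c\}$ reduce to $R\setminus C$. By the choice of $h$, all modules of $R$ in $C$ have level at least $1$, and those off the axis have level at least $2$. Since $M\le9$, they lie in the triangle of columns $\Delta=\{x,y\ge0,\ x+y\le3\}$.

\emph{In $R\setminus C$, the off-axis rods of $P$ are connected by links.}
The columns of $P\setminus\Delta$ form a connected set, and their rods are intact. In an off-axis column of $\Delta$, the module of level $1$ has $z\le-2$. Hence neither it nor its east neighbor, of level $4$, lies in $C$. The rod of this column is thus linked to the next rod to the east, and such links lead out of $\Delta$.

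\emph{The configuration $R\setminus C$ is connected.}
Let $G$ be the union of the rods just considered. As $R$ is connected, every component of $R\setminus C$ contains a module $m=u-e_j$ with $u\in R\cap C$. If $j=1$, then $m+e_2$ lies outside $C$ and has the same level as $u$, so it belongs to $G$. If $j=2$, the same holds for $m+e_1$. If $j=3$, then $u$ has $z=h$ and is off the axis, since $(0,0,h)$ is empty; so $f(m)\ge1$ and $m\in G$. Thus every component meets the connected set $G$.

\emph{Emptying $C$.}
Start from either $R$ or $R\cup\{c\}$, and remove the off-axis modules of $C$ in order of decreasing level. In this order, every vacated cell is open. So each departing module starts on an open seat, all off-axis seats of $P$ are open, and Lemma~\ref{lem:moves}(a) takes the module to the boom.

What remains in $C$ is one run of modules on the axis. If the cell below this run lies in $C$, then that cell is open in $R\setminus C$. The run could therefore have been hung from the module $(-1,0,M)$ by Lemma~\ref{lem:moves}(b), and we remove it by the reverse moves. Otherwise, $h=0$ and the run stands on the module $(0,0,-1)$, which is adjacent to $(1,0,-1)\in G$. We then remove it from the top down by Lemma~\ref{lem:moves}(a). At all times, every stationary module in $C$ is joined to $R\setminus C$ through its own column, so connectivity is preserved.
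\end{proof}

\begin{lemma}\label{lem:rewrite}
Let $t\le6n+3$, and let $A$ and $B$ be bodies that have no cell of level greater than $t$ and agree on all levels less than $t-4$. Then $A\sim B$, and a total of $|A\cup B|+O(n)$ modules suffices.
\end{lemma}

\begin{proof}
The body $A\cup B$ can be grown from either $A$ or $B$ by adding one adjacent cell at a time. So we may assume that $B=A\cup\{p\}$, where $t-4\le f(p)\le t$. Define the patch
\[
K=\bigl\{v : f(v)\le t+1,\ \operatorname{dist}(v,p)\le 4\,(f(v)-f(p))\bigr\}.
\]
It contains $p$ and has constant size.

Starting from either $A$ or $B$, build the boom and the roof for $p$ and $t$. Then fill the empty cells of $K$ in order of decreasing level. Lemma~\ref{lem:fill} applies to each such cell $c$: a column within distance $4$ of $c$ is within distance $4(f(c)+1-f(p))\le24$ of $p$, so its cells of levels $f(c)+1,\dots,t+5$ lie in $K$ or in the roof, and are already full.

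Because $p\in K$, both starting points lead to the same configuration. Hence $A\sim B$. Besides the body, we need $O(n)$ modules for the boom, the roof, the patch, and a tail that always extends a few cells past $x_0$.
\end{proof}

\subsection{The Sweep}\label{sec:sweep}

No further reasoning about moves is needed. Let $\tau$ be the highest level in the initial body $S$, so that $3n\le\tau\le6n$. Let $U$ be the union of the columns that meet $S$. For $0\le t<\tau$, define
\[
R_t=\{v\in S: f(v)\le t\}\ \cup\ \{v\in U: t<f(v)\le t+4\}.
\]
The second set, the slab, is connected: the columns of $U$ form a connected set, and the east and north neighbors of a cell of level $t+1$ have level $t+4$. Since $S$ is connected and $t<\tau$, every component of the first set has a neighbor in $S$ of level between $t+1$ and $t+3$. This neighbor lies in the slab. Hence $R_t$ is a body.

Any two consecutive bodies in the sequence
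\[
S,\ R_{\tau-1},\ R_{\tau-2},\ \dots,\ R_0,\ \{(0,0,0)\}
\]
differ only in the five highest levels of their union, and this union has at most $6|S|=O(n)$ cells. By Lemma~\ref{lem:rewrite}, $O(n)$ modules suffice to pass from each body to the next. The last body and its tail form a straight line. This proves the theorem.

\begin{theorem}[MIT--NASA Space Robots Team~\cite{source}]
Every polycube of $n$ modules, with a line of $O(n)$ extra modules attached, can be reconfigured into a single line by $2$-accessible sliding moves.
\end{theorem}

Reversing the moves constructs any polycube from a line. In particular, any two polycubes of $n$ modules attached to the same end of such a line can be reconfigured into each other.

\section{Open Problems}\label{sec:open}

Our sweep changes $O(n^2)$ cells. Each change builds and dismantles a boom and a roof, which takes $O(n)$ trips of length $O(n)$, for a total of $O(n^4)$ moves. The theorem in~\cite{source} states no move bound, but its cost of $O(n)$ moves per sweep event corresponds to $O(n^3)$ in total. Do $O(n^2)$ moves suffice, as they do for ordinary sliding cubes?

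The question from~\cite{source} of whether $O(1)$ extra modules suffice also remains open. The burial itself uses only a constant number of modules. The linear cost comes from the slab, which holds the pieces together, and from the boom and the long roof, which carry modules to the patch.

\end{document}
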